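\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1.} {\em #2}\smallskip}

\title[Biseparating maps of smooth functions]{Biseparating maps of smooth vector-valued functions and the powers of the range spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be an additive biseparating map from $C^n(\Omega,E)$ onto $C^m(\Omega',F)$, where $1\le n,m\le\infty$, the domains are open in Euclidean spaces, and $E,F$ are Banach spaces. We prove that $T$ is real-linear and continuous, that $n=m$, and that $T$ is an invertible differential operator composed with a diffeomorphism. For finite $n$, a theorem of Araujo then gives $E\cong F$. We show that this conclusion is false for $n=\infty$, and that $E^k\cong F^k$ for all sufficiently large $k$. The first such $k$ can be arbitrarily large, even for separable spaces and functions of one variable.
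\end{abstract}

\maketitle

\section{Introduction}

The algebraic structure of a space of functions often remembers the space on which the functions are defined. A compact differentiable manifold, for example, can be recovered from its algebra of differentiable functions (\cite{My}). Vector-valued functions cannot be multiplied, but it still makes sense to say that two of them have disjoint cozero sets. The additive bijections which preserve this relation in both directions are called {\em biseparating}. One then hopes to recover from such a map both the domain and the range space.

For functions of finite class this was achieved by Araujo. He proved in \cite{A2} that if $n,m\ge1$ are finite and $T:C^n(\Omega,E)\to C^m(\Omega',F)$ is linear and biseparating, then $n=m$ and
\begin{equation}\label{wc}
(Tf)(y)=J(y)f(h(y)),
\end{equation}
where $h$ is a diffeomorphism and each $J(y)$ is an isomorphism of $E$ onto $F$. He asked whether $h$ is still a diffeomorphism when $T$ is only additive, and he asked for the form and the continuity of $T$ when $n=m=\infty$ (Problems 1 and 2 in the preprint version of \cite{A2}). Leung and Tang obtained (\ref{wc}) for all orders, including $\infty$, for linear maps preserving common zeros (\cite[Theorem 16]{LT1}). Separating maps on scalar-valued differentiable functions are studied in \cite{KN}, and continuous separating maps on vector-valued ones in \cite{LW}. A nonlinear theory is developed in \cite{FL}; see also the survey \cite{LT2}.

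Formula (\ref{wc}) cannot describe all biseparating maps of smooth functions. If $N\ne0$ is an operator on $E$ with $N^2=0$, then $f\mapsto f+N\partial_1f$ is biseparating, with inverse $f\mapsto f-N\partial_1f$. So $T$ does not act on the values of $f$ point by point. As a consequence it is no longer clear that $h$ is differentiable, and there is no evident isomorphism between $E$ and $F$.

Our aim is to extend Araujo's theorem to additive maps and to the whole range $1\le n,m\le\infty$. We prove that $T$ is real-linear and continuous, that $n=m$, and that for $n=\infty$
\[
Tf=(Pf)\circ h,
\]
where $h$ is a $C^\infty$ diffeomorphism and $P$ is a differential operator whose inverse is also a differential operator (Theorems~\ref{cont} and~\ref{form}). This answers both questions. For finite orders, all we add to \cite{A2} is that additivity implies real linearity.

Our main results concern the range spaces when $n=\infty$. We prove that
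\[
E^k\cong F^k\quad\text{for all sufficiently large }k
\]
(Theorem~\ref{powers}). The spaces $E$ and $F$ themselves need not be isomorphic, and no fixed power will do: for every $k$ there are separable spaces $E,F$ which admit a linear biseparating map although $E^j\not\cong F^j$ for $j=1,\dots,k$. On the other hand, there are real spaces with $E^k\cong F^k$ for all $k\ge2$ which admit no biseparating map (Theorem~\ref{sharp}).

Several earlier ideas enter the proofs. The support map comes from \cite{A1}, and the local form of $T$ is obtained by Peetre's method \cite{Pe}. The smoothness of $h$ rests on theorems of Joris \cite{Jo} and Swan \cite{Sw}, through a condition studied in \cite{RRS}. Theorem~\ref{powers} uses Weibel's homotopy $K$-theory \cite{We}, by an argument in the spirit of Cuntz's computation for the Weyl algebra \cite{Cu}. The examples use a version with parameters of Stafford's stable range theorem \cite{St}. They also use James-type spaces (\cite{Ja,Be}), the action of operators on $X^{**}/X$ (\cite{GST}), and the encoding of algebras by systems of subspaces (\cite{Br}). A much deeper realization of function algebras as quotients of algebras of operators is given in \cite{Mo}.

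\medskip

All Banach spaces are nonzero. We write $E^k$ for the direct sum of $k$ copies of $E$, and $\cong$ for isomorphism. Complex spaces are regarded as real unless we say otherwise, and $L(E,F)$ is the space of bounded operators. The constant function with value ${\bf e}$ is $\widehat{\bf e}$, and $\|f\|_r:=\max_{|\alpha|\le r}\sup_x\|\partial^\alpha f(x)\|$. A {\em differential operator} on $\Omega$ from $E$ to $F$ is an expression $P=\sum_\alpha A_\alpha\partial^\alpha$, where the maps $A_\alpha:\Omega\to L(E,F)$ are $C^\infty$ for the norm, and all but finitely many of them vanish on any given compact set. We call $P$ {\em invertible} if $QP=I$ and $PQ=I$ for some differential operator $Q$ from $F$ to $E$.

\section{Some auxiliary results}

Joris' theorem \cite{Jo} states that a real function $b$ on an open subset of $\R^q$ is $C^\infty$ if $b^2$ and $b^3$ are. An extension $A\subset B$ of commutative rings is {\em subintegral} if it is integral, and over each prime of $A$ there is exactly one prime of $B$, with the same residue field. By \cite[Theorem 2.8]{Sw}, $B$ is then a union of rings obtained from $A$ by finitely many steps $A'\subset A'[c]$ with $c^2,c^3\in A'$.

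\begin{lemma}\label{root}
Let $V\subset\R^q$ be open, and let $\Phi(y,t)$ be a monic polynomial of degree $N$ in $t$ with coefficients in $C^\infty(V,\R)$. Suppose that, for each $y\in V$, the real number $b(y)$ is a root of $\Phi(y,\cdot)$ of multiplicity greater than $N/2$. Then $b$ is $C^\infty$.
\end{lemma}

\begin{proof}
Put $A=C^\infty(V,\R)$ and $B=A[b]$, a ring of functions on $V$. In $B$ we have $\Phi^{(l)}(b)=0$ for $0\le l\le N/2$. In particular $B$ is integral over $A$. Let $\mathfrak p$ be a prime of $A$ with residue field $k$. Every prime of $B$ over $\mathfrak p$ is the kernel of an $A$-algebra homomorphism $B\to\bar k$. Such a homomorphism sends $b$ to a root, of multiplicity greater than $N/2$, of the image of $\Phi$ in $k[t]$. There is only one such root. It is therefore Galois invariant, and it lies in $k$ because the characteristic is zero. So $A\subset B$ is subintegral. By Joris' theorem every step in Swan's theorem is trivial, and $B=A$.
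\end{proof}

We next use the groups $KH_*$, which are defined for all rings, with or without unit. The following facts are in \cite{We} and \cite[Sections 2 and 5.1]{Co}. Every ideal gives a natural long exact sequence. The groups vanish on nilpotent rings and commute with filtered colimits. The canonical maps from $A$ to $A[s]$, $M_NA$ and $M_\infty A$ induce isomorphisms. If the ranges of two homomorphisms annihilate each other, then their sum induces the sum of the induced maps.

We also recall the definition of $KH_0$. Let $\Gamma A$ be the ring of infinite matrices over $A$ with finitely many distinct entries and a bounded number of nonzero entries in each row and column. Put $\Sigma A=\Gamma A/M_\infty A$ and $\Lambda A=s(1-s)A[s]$. Each $\xi\in K_0(A)$ is the index of some $u\in K_1(\Sigma A)$ for the extension $M_\infty A\to\Gamma A\to\Sigma A$. Let $\beta(\xi)\in K_0(\Sigma\Lambda A)$ be the index of $u$ for the extension $\Sigma\Lambda A\to\Sigma(sA[s])\to\Sigma A$. Then $KH_0(A)$ is the colimit of the groups $K_0((\Sigma\Lambda)^rA)$ along $\beta$. The next lemma is standard, and we include a proof which covers real scalars.

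\begin{lemma}\label{visible}
If $R$ is a Banach algebra, then $K_0(R)\to KH_0(R)$ is injective.
\end{lemma}

\begin{proof}
Call $\xi\in K_0(A)$ {\em visible} if it has nonzero image under some homomorphism from $A$ to a Banach algebra $B$. It suffices to prove that $\beta(\xi)$ is then visible. The ring $\Gamma B$ acts boundedly on $\ell_1(B^+)$, where $B^+$ is the unitization. Let $\overline M\subset\overline\Gamma$ be the norm closures of $M_\infty B$ and $\Gamma B$, and put $C=\overline\Gamma/\overline M$. By continuity of $K_0$ we have $K_0(\overline M)=K_0(B)$. Hence the image of $u$ in $K_1(C)$ has nonzero index. Index maps of Banach algebra extensions factor through $K_1^{\rm top}$, so $u$ has nonzero image in $K_1^{\rm top}(C)$. The index map of
\[
C_0((0,1),C)\to C_0((0,1],C)\to C
\]
is injective on $K_1^{\rm top}(C)$. By naturality, $\beta(\xi)$ has nonzero image under the homomorphism $\Sigma\Lambda A\to C_0((0,1),C)$.
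\end{proof}

For a unital real algebra $R$, let $\cD R=R[[x]][\partial]$ be the algebra of formal differential operators. Here $x$ and $\partial$ commute with $R$, and $\partial x-x\partial=1$. The iterate $\cD^pR$ contains $R[[x_1,\dots,x_p]][\partial_1,\dots,\partial_p]$.

\begin{prop}\label{inj}
If $R$ is a unital Banach algebra, then $K_0(R)\to K_0(\cD^pR)$ is injective for every $p$.
\end{prop}

\begin{proof}
By Lemma~\ref{visible} and induction, it is enough to show that $KH_0(R)\to KH_0(\cD R)$ is injective for every unital real algebra $R$.

For a unital ring $B$, let $\cM B$ be the ring of matrices over $B$, indexed by the integers $\mu,\nu\ge0$, with finitely many nonzero entries in each row. Let $\cF B$ be the ideal of matrices with finitely many nonzero columns, and put $\cQ B=\cM B/\cF B$. Infinite block-diagonal repetition makes $\cM B$ an infinite sum ring, so $KH_*(\cM B)=0$ (\cite[Proposition 2.3.1]{Co}). The matrices supported in the first $N$ columns form a split extension of $M_NB$ by a square-zero ideal. Passing to the colimit, we see that $b\mapsto be_{00}$ induces an isomorphism $KH_*(B)\cong KH_*(\cF B)$.

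Evaluation at a real value of $s$ maps $\cQ(R[s])$ to $\cQ R$. Writing a bar for classes in $\cQ R$, define
\[
\mathcal P=\{(u,\omega,v)\in\cM R\times\cQ(R[s])\times\cM R:\ \omega(0)=\bar u,\ \omega(-1)=\bar v\}.
\]

\claim{1}{The homomorphism $j:R\to\mathcal P$, $j(a)=(0,0,ae_{00})$, is injective on $KH_0$.}

Consider the extension $\cF R\times\cF R\to\mathcal P\to\cQ(R[s])$. By naturality, its boundary map is the boundary map
\[
KH_1(\cQ(R[s]))\to KH_0(\cF(R[s]))\cong KH_0(R[s])
\]
followed by the pair of evaluations at $0$ and $-1$. These evaluations induce the same map. So the kernel of $KH_0(R)^2\to KH_0(\mathcal P)$ lies in the diagonal, and contains no element $(0,\xi)$ with $\xi\neq0$.

\claim{2}{There is a homomorphism $\varphi:\cD R\to\mathcal P$ such that $\varphi(a)=(aI,aI,aI-ae_{00})$ for $a\in R$.}

Let $\cD R$ act on the formal series $\sum_{\nu\ge\nu_0}c_\nu x^{s+\nu}$, where $\nu_0\in\mathbb Z$ and $c_\nu\in R[s]$, by the rule
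\[
x^k\partial^l x^{s+\nu}=(s+\nu)(s+\nu-1)\cdots(s+\nu-l+1)\,x^{s+\nu-l+k}.
\]
An operator $a$ of order at most $r$ is then given by a matrix $(a_{\mu\nu}(s))_{\mu,\nu\in\mathbb Z}$ over $R[s]$. Its entries satisfy $a_{\mu\nu}=0$ for $\nu>\mu+r$, and $a_{\mu\nu}(s-1)=a_{\mu-1,\nu-1}(s)$. Let $\tau(a)\in\cM(R[s])$ be the part with $\mu,\nu\ge0$. The $(\mu,\nu)$ entry of $\tau(ab)-\tau(a)\tau(b)$ is $\sum_{l<0}a_{\mu l}b_{l\nu}$, and it vanishes once $\nu$ is at least the order of $b$. Thus $\tau$ induces a homomorphism $\sigma:\cD R\to\cQ(R[s])$.

For $s=0$ we have $b_{l\nu}(0)=0$ whenever $l<0\le\nu$. Hence $\lambda(a):=\tau(a)(0)$ defines a homomorphism into $\cM R$. Let $\lambda'(a)$ be the matrix $\lambda(a)$ shifted one step along the diagonal, with zeros in row $0$ and column $0$. It differs from $\tau(a)(-1)$ only in that row and that column, and so by an element of $\cF R$. We can therefore take $\varphi=(\lambda,\sigma,\lambda')$.

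\medskip
The ranges of $\varphi|_R$ and $j$ annihilate each other. Their sum $a\mapsto(aI,aI,aI)$ factors through $\cM R$, so it induces zero. Hence $\varphi|_R$ induces $-j_*$ on $KH_0$, which is injective. Since $\varphi|_R$ factors through $\cD R$, the proof is complete.
\end{proof}

The last two results of this section are needed only for the examples. For a field $K$ of characteristic zero, let $W_K=K[x][\partial]$ be the Weyl algebra, and put $W=W_\R$. By degree we mean total degree in $x$ and $\partial$. It is additive under products.

\begin{lemma}\label{generic}
For every $d\ge1$ there exist $u_1,u_2\in W$ with the following property. Let $K\supset\R$ be an algebraically closed field, and let $s,t_1,t_2\in W_K$ have degree at most $d$, with $s\ne0$. Then no nonzero element of a simple left $W_K$-module is annihilated by both $L_1=su_1+t_1$ and $L_2=su_2+t_2$.
\end{lemma}

\begin{proof}
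Let $D=3(d+1)(d+2)/2$ be the number of coefficients of $s,t_1,t_2$, and fix $N>D+3d+2$. Put $u_1=x^{d+1}$ and $u_2=f(x)+g(\partial)$. Here $f,g$ are real polynomials of degree $N-1$ whose $2N$ coefficients are algebraically independent over $\mathbb Q$. Note that $L_1\ne0$ and $\deg L_1\le2d+1$. Suppose that $S$ is simple, $0\ne y\in S$, and $L_1y=L_2y=0$.

\claim{1}{Either $S\ne(x-c)S$ for some $c\in K$, or $S\ne\partial S$.}

If $S$ has $K[x]$-torsion, some nonzero element is killed by some $x-c$. Then $S$ is isomorphic to the simple module $W_K/W_K(x-c)$. This is free of rank one over $K[\partial]$, so $S\ne\partial S$. If $S$ is torsion-free, let $b(x)$ be the coefficient of the highest power of $\partial$ in $L_1$. Since $L_1y=0$, the module $S[1/b]$ is finitely generated over $K[x,1/b]$. It is thus free and nonzero, and $S\ne(x-c)S$ whenever $b(c)\ne0$.

\medskip
In the second alternative we replace the generators $(x,\partial)$ by $(\partial,-x)$. This preserves degrees and the form of $u_2$, with the roles of $f$ and $g$ exchanged up to signs. We make no further use of the form of $u_1$, except that it has rational coefficients. So we may assume the first alternative.

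Put $z=x-c$, and let $\lambda$ be a nonzero linear functional on $S$ which vanishes on $zS$. The map $v\mapsto\sum_\nu\lambda(\partial^\nu v)z^\nu/\nu!$ is a nonzero homomorphism of $W_K$-modules from $S$ to $K[[z]]$. Hence we may assume that $y\in K[[z]]$.

\claim{2}{Let $L\ne0$ have degree at most $r$, and let $v\in K[[z]]$. Suppose that a field $k\subset K$ contains $c$ and the coefficients of $L$ and $Lv$. Then the coefficients of $v$ lie in an extension of $k$ with at most $r$ generators.}

There are an integer $\nu_0$ and a nonzero polynomial $\chi$ of degree at most $r$ such that $Lz^\nu=\chi(\nu)z^{\nu+\nu_0}+\text{higher terms}$ for all $\nu\ge0$. So the $\nu$-th coefficient of $v$ is determined over $k$ by the preceding ones, unless $\chi(\nu)=0$.

\medskip
Start with the field generated over $\mathbb Q$ by $c$ and the coefficients of $s,t_1,t_2,g$. Since $L_1y=0$, we obtain the coefficients of $y$ by adjoining at most $2d+1$ elements. Next,
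\[
s(fy)=-t_2y-s\,g(\partial)y.
\]
So at most $d$ further elements give the coefficients of $fy$, and hence those of $f$. The coefficients of $f$ and $g$ now lie in a field with at most $D+N+3d+2<2N$ generators, which is impossible.
\end{proof}

\begin{prop}\label{free}
Let $A$ be a commutative unital real algebra, and put $B=A\otimes_\R W$. If $M$ is a right $B$-module with $M\oplus B^N\cong B^{N+r}$ and $r\ge2$, then $M\cong B^r$.
\end{prop}

\begin{proof}
By induction we may take $N=1$. Then $M\cong B^{r+1}/vB$, where the entries of the column $v=(q_1,\dots,q_r,a)$ generate $B$ as a left ideal. We will find $u_1,u_2\in W$ such that the left ideal $I$ generated by
\begin{equation}\label{col}
q_1+u_1a,\quad q_2+u_2a,\quad q_3,\ \dots,\ q_r
\end{equation}
is $B$. Elementary row operations will then take $v$ to $(0,\dots,0,1)$, and so $M\cong B^r$.

Let $d_0$ bound the degrees of the entries of $v$, and choose $d$ with $3\binom{d+2}2>2\binom{d+d_0+2}2$. Take $u_1,u_2$ from Lemma~\ref{generic}, and suppose that $I\ne B$. Let $\mathfrak p$ be a prime of $A$ which is minimal over $I\cap A$, and let $K$ be the algebraic closure of its residue field.

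We claim that the image of $I$ generates a proper left ideal of $W_K$. Otherwise $c-\nu\in I$ for some $c\in A\setminus\mathfrak p$ and $\nu\in\mathfrak pB$. By minimality of $\mathfrak p$, there are $c'\in A\setminus\mathfrak p$ and $l\ge1$ with $c'\nu^l\in(I\cap A)B\subset I$. As $c$ is central, $c^l-\nu^l\in I$. Thus $c'c^l\in I\cap A\subset\mathfrak p$, a contradiction.

So the images of the elements (\ref{col}) annihilate some $w\ne0$ in a simple $W_K$-module. The element $y=aw$ is nonzero, since otherwise all entries of $v$ would annihilate $w$. In particular $a\ne0$ in $W_K$. By the choice of $d$, the linear equations $sq_1=t_1a$ and $sq_2=t_2a$ have a nonzero solution $(s,t_1,t_2)$ in $W_K$ of degree at most $d$. Here $s\ne0$, because $W_K$ is a domain. Finally $(su_l+t_l)y=s(q_l+u_la)w=0$ for $l=1,2$, which contradicts Lemma~\ref{generic}.
\end{proof}

\section{Biseparating maps: the local form}

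From now on $1\le n,m\le\infty$, and $\Omega\subset\R^p$, $\Omega'\subset\R^q$ are nonempty open sets, with $p,q\ge1$. As in \cite{A2}, we treat two situations.

\begin{itemize}
\item {\bf Situation 1.} $A^n(\Omega,E)=C^n(\Omega,E)$ and $A^m(\Omega',F)=C^m(\Omega',F)$. We put $\Omega_1=\Omega$ and $\Omega_1'=\Omega'$.
\item {\bf Situation 2.} The two sets are bounded, and each is the interior of its closure. We put $\Omega_1=\overline\Omega$ and $\Omega_1'=\overline{\Omega'}$. The space $A^n(\Omega,E)$ consists of the functions in $C^n(\Omega,E)$ whose derivatives of order at most $n$ extend continuously to $\Omega_1$, and $A^m(\Omega',F)$ is defined likewise.
\end{itemize}

The condition on interiors is needed because a disc and a punctured disc give the same space. We use the Fr\'echet topology of uniform convergence of the derivatives on compact subsets of $\Omega_1$ or $\Omega_1'$. We write $c(f)=\{x\in\Omega_1:f(x)\ne0\}$, and we call $f$ and $g$ {\em disjoint} if $c(f)\cap c(g)=\emptyset$.

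\begin{definition}
An additive bijection $T:A^n(\Omega,E)\to A^m(\Omega',F)$ is {\em biseparating} if, for all $f$ and $g$, the functions $Tf$ and $Tg$ are disjoint exactly when $f$ and $g$ are.
\end{definition}

In Sections 3 to 5, $T$ denotes such a map. The first lemma is known (\cite{A1,FL}), and in our setting it has a short proof.

\begin{lemma}\label{support}
There is a homeomorphism $h:\Omega_1'\to\Omega_1$ such that $f$ vanishes near $h(y)$ if and only if $Tf$ vanishes near $y$. Moreover, $p=q$ and $h(\Omega')=\Omega$.
\end{lemma}

\begin{proof}
Let $O(f)$ be the interior of $\cl c(f)$ in $\Omega_1$. Every regular open set has this form. Also $O(f)\subset O(g)$ if and only if every function disjoint from $g$ is disjoint from $f$. Hence $\theta(O(f)):=O(Tf)$ is a bijection between the regular open subsets of $\Omega_1$ and those of $\Omega_1'$. It preserves inclusion and disjointness in both directions, and $f=0$ on $U$ if and only if $Tf=0$ on $\theta(U)$.

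Let $(U_j)$ be a decreasing base of regular open neighborhoods of $x\in\Omega_1$. The sets $\cl\theta(U_j)$ have a common point $y$. In Situation 2 this follows from compactness. In Situation 1, the family $(\theta(U_j))$ would otherwise be locally finite. Take pairwise disjoint $f_j$ with $c(f_j)\subset U_j$ and $\sup\|f_j\|\ge j$. Then $g=\sum_jTf_j$ belongs to $A^m(\Omega',F)$, and $T^{-1}g=f_j$ on $c(f_j)$. So $T^{-1}g$ would be unbounded near $x$.

Let $V$ be a neighborhood of $y$. Choose a smooth function $\phi$ which equals $1$ on a regular open neighborhood $V_0$ of $y$ and vanishes on $\Omega_1'\setminus V$. For ${\bf e}\ne0$, put $u=T^{-1}(\phi\,T\widehat{\bf e})$. Then $u={\bf e}$ on $\theta^{-1}(V_0)$, a set which meets every $U_j$. So $u(x)={\bf e}$, and $U_j\subset O(u)$ for large $j$. It follows that $\theta(U_j)\subset O(Tu)\subset\cl V$ for large $j$. This shows that $y=k(x)$ is unique and that $k$ is continuous.

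Now $y=k(x)$ if and only if $\theta(U)\cap V\ne\emptyset$ for all regular open neighborhoods $U$ of $x$ and $V$ of $y$. This condition is symmetric, so the map $h$ obtained in the same way from $T^{-1}$ is the inverse of $k$. If $f=0$ on a regular open set $U$, then $Tf=0$ on $\cl\theta(U)\supset k(U)$. The converse follows by symmetry. The last assertion follows from invariance of domain.
\end{proof}

\begin{lemma}\label{local}
Every $y_0\in\Omega'$ has a neighborhood $V$ on which, for some finite $r\le n$,
\begin{equation}\label{jet}
(Tf)(y)=\sum_{|\alpha|\le r}a_\alpha(y)\,\partial^\alpha f(h(y))\qquad(f\in A^n(\Omega,E)).
\end{equation}
Here $a_\alpha(y)\in L(E,F)$ is given by
\begin{equation}\label{coef}
a_\alpha(y){\bf e}=\frac1{\alpha!}\sum_{\beta\le\alpha}\binom\alpha\beta(-h(y))^{\alpha-\beta}\,T(x^\beta{\bf e})(y),
\end{equation}
and this expression vanishes on $V$ for $r<|\alpha|\le n$.
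\end{lemma}

\begin{proof}
Put $x_0=h(y_0)$.

\claim{1}{There are a ball $U\subset\Omega$ centered at $x_0$, a finite $r\le n$ and a constant $C$ such that $\sup\|Tf\|\le C\|f\|_r$ for all $f$ with compact support in $U\setminus\{x_0\}$.}

Suppose not. Since $T$ is $\mathbb Q$-linear, we can choose functions $f_j$, with disjoint compact supports which avoid $x_0$ and converge to $x_0$, such that $\|f_j\|_{\min(j,n)}\le2^{-j}$ and $\sup\|Tf_j\|\ge j$. Their sum $f$ belongs to $A^n(\Omega,E)$, and $Tf=Tf_j$ on $c(Tf_j)$. By Lemma~\ref{support}, $Tf$ is unbounded on a compact set, which is impossible.

\claim{2}{The conclusion holds at each $y\in V:=h^{-1}(U)$ other than $y_0$.}

The value $(Tf)(y)$ depends only on the germ of $f$ at $h(y)$. Using a cut-off function and Claim 1, we see that it is real-linear in $f$ and bounded in terms of the $C^r$ norm of $f$ near $h(y)$. Let $\phi$ be a smooth bump function equal to $1$ near the origin. If the derivatives of $f$ of order at most $r$ vanish at $h(y)$, then $\|\phi((\cdot-h(y))/\varepsilon)f\|_r\to0$ as $\varepsilon\to0$, and so $(Tf)(y)=0$. Thus we may replace any $f$ by its Taylor polynomial of degree $r$. This gives (\ref{jet}) with $a_\alpha(y){\bf e}=T((x-h(y))^\alpha{\bf e}/\alpha!)(y)$, which is (\ref{coef}), and it gives the stated vanishing.

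\medskip
For fixed ${\bf e}$, the expression (\ref{coef}) is continuous in $y$ on $\Omega'$. So the identities extend to $y_0$, and $a_\alpha(y_0)$ is a bounded real-linear operator by the Banach--Steinhaus theorem.
\end{proof}

\section{Automatic continuity and the form of a biseparating map}

\begin{theorem}\label{cont}
Every biseparating map $T:A^n(\Omega,E)\to A^m(\Omega',F)$ is real-linear and continuous.
\end{theorem}

\begin{proof}
By (\ref{jet}), the map $f\mapsto(Tf)(y)$ is real-linear and continuous for each $y\in\Omega'$. Hence $T$ is real-linear and has closed graph.
\end{proof}

\begin{theorem}\label{form}
Let $1\le n,m\le\infty$, and let $T:A^n(\Omega,E)\to A^m(\Omega',F)$ be biseparating. Then $p=q$, $n=m$, and $h:\Omega'\to\Omega$ is a diffeomorphism of class $C^n$. If $n<\infty$, then $T$ has the form {\rm(\ref{wc})}. If $n=\infty$, there is an invertible differential operator $P$ on $\Omega$ from $E$ to $F$ such that
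\begin{equation}\label{main}
Tf=(Pf)\circ h\qquad(f\in A^\infty(\Omega,E)).
\end{equation}
If $T$ is complex-linear, so are the coefficients of $P$ and $P^{-1}$. Conversely, in Situation 1, formula {\rm(\ref{main})} defines a biseparating map for every $C^\infty$ diffeomorphism $h$ and every invertible $P$.
\end{theorem}

\begin{proof}
If $n$ and $m$ are finite, Theorem~\ref{cont} allows us to apply the main theorem of \cite{A2} with real scalars.

\claim{1}{If one of $n,m$ is infinite, so is the other.}

Let $B\subset\Omega$ be a closed ball. By Lemma~\ref{support} and Theorem~\ref{cont}, applied to $T$ and $T^{-1}$, the space of functions supported in $B$ is linearly homeomorphic to the space of functions supported in $h^{-1}(B)$. The first space is normable exactly when $n<\infty$, and the second exactly when $m<\infty$.

\medskip
We assume from now on that $n=m=\infty$.

\claim{2}{The map $h$ is a $C^\infty$ diffeomorphism.}

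Choose $f$ such that $Tf$ is a nonzero constant function, and a real functional $\lambda\in F^*$ with $\lambda\circ Tf\equiv1$. Take $V$ and $r$ as in Lemma~\ref{local}, and put $N=2r+1$. For $1\le i\le p$, $y\in V$ and $t\in\R$, define
\[
\Phi(y,t)=\lambda\bigl(T((t-x_i)^Nf)(y)\bigr)=\sum_{j=0}^N(-1)^j\binom Nj\lambda\bigl(T(x_i^jf)(y)\bigr)\,t^{N-j}.
\]
This polynomial is monic in $t$ and has $C^\infty$ coefficients. By (\ref{jet}) and Leibniz' rule, $\Phi(y,\cdot)$ is divisible by $(t-h_i(y))^{r+1}$. Lemma~\ref{root} shows that $h_i$ is $C^\infty$ on $V$. The same argument applies to $h^{-1}$.

\claim{3}{The maps $A_\alpha:=a_\alpha\circ h^{-1}$ are $C^\infty$ for the norm of $L(E,F)$.}

By (\ref{coef}), each $A_\alpha(\cdot){\bf e}$ is $C^\infty$. By the Banach--Steinhaus theorem, the derivatives of these functions define bounded operators, whose norms are locally bounded. Taylor's formula then shows that each of these derivatives is also a derivative in norm.

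\medskip
Thus (\ref{main}) holds with $P=\sum A_\alpha\partial^\alpha$. Apply the same result to $T^{-1}$. By the chain rule, there is a differential operator $Q$ with $Qu=T^{-1}(u\circ h)$ whenever $u\circ h\in A^\infty(\Omega',F)$. The identities $QP=I$ and $PQ=I$ hold on compactly supported functions, and so they hold as identities of differential operators. The assertion on complex scalars follows from (\ref{coef}).

For the converse, observe that $c(Pf)\subset\cl c(f)$. If $f$ and $g$ are disjoint, then $Pg$ vanishes on the open set $c(f)$, and hence on its closure. So every differential operator preserves disjointness.
\end{proof}

\section{Biseparating maps and the powers of the range spaces}

\begin{theorem}\label{powers}
Suppose that there is a biseparating map $T:A^\infty(\Omega,E)\to A^\infty(\Omega',F)$. Then $E^k\cong F^k$ for all sufficiently large $k$. If $T$ is complex-linear, the isomorphisms can be taken complex-linear.
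\end{theorem}

\begin{proof}
Let $P$ be given by Theorem~\ref{form}, and write $Q=P^{-1}=\sum B_\beta\partial^\beta$. Fix $x_0\in\Omega$. If $T$ is complex-linear, all operators below are understood to be complex-linear.

\claim{1}{Each of $E,F$ is isomorphic to a complemented subspace of a finite power of the other.}

Evaluating $QP\widehat{\bf e}=\widehat{\bf e}$ at $x_0$ gives the finite sum $\sum_\beta B_\beta(x_0)\,\partial^\beta A_0(x_0)=I_E$. So the identity of $E$ factors through a power of $F$. The other assertion is symmetric.

\claim{2}{For some $N$ we have $E\oplus(E\oplus F)^N\cong F\oplus(E\oplus F)^N$.}

Let $R=L(E\oplus F)$, and let $\pi_E,\pi_F\in R$ be the coordinate projections. Taylor expansion at $x_0$ is a homomorphism from the algebra of germs of differential operators with coefficients in $R$ into $\cD^pR$. The images of $P$ and $Q$ satisfy $QP=\pi_E$ and $PQ=\pi_F$. Hence $[\pi_E]=[\pi_F]$ in $K_0(\cD^pR)$. By Proposition~\ref{inj}, the same equality holds in $K_0(R)$. This means that, for some $N$, the idempotents $\pi_E\oplus1_N$ and $\pi_F\oplus1_N$ are equivalent in $M_{N+1}R$. Their ranges are therefore isomorphic.

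\medskip
By Claim 1, there is $L$ such that $(E\oplus F)^N$ is isomorphic to complemented subspaces of both $E^L$ and $F^L$. Adding the complements in Claim 2, we obtain $E\oplus E^L\cong F\oplus E^L$ and $E\oplus F^L\cong F\oplus F^L$. Let $k\ge2L$. Repeated use of the first isomorphism, and then of the second, gives
\[
E^k\cong F^{k-L}\oplus E^L\cong F^k.\qedhere
\]
\end{proof}

\begin{corollary}
Under the hypothesis of Theorem~\ref{powers}, we have $E\cong F$ if one of the spaces is finite-dimensional, or if $E\cong E^2$ and $F\cong F^2$.
\end{corollary}

\noindent{\bf Remark.} Theorem~\ref{powers} says strictly more than Claim 1. Let $Z$ be Gowers' space, which satisfies $Z\cong Z^3$ and $Z\not\cong Z^2$ (\cite{G}). Each of $Z$ and $Z^2$ is complemented in the other, but their odd powers are not isomorphic. So there is no linear biseparating map from $A^\infty(\Omega,Z)$ onto $A^\infty(\Omega',Z^2)$.

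\section{Some examples}

We first construct Banach spaces which remember vector bundles. Fix $t\ge2$. A {\em system} $\cV=(V;V_1,\dots,V_t)$ is a separable real Hilbert space $V$ together with closed subspaces $V_i$, where $V_1=\{0\}$. A {\em morphism} $\cV\to\cV'$ is a bounded operator $V\to V'$ which maps each $V_i$ into $V_i'$.

\begin{lemma}\label{james}
There is a linear functor $X$ from systems to separable real Banach spaces with the following property. To each $S\in L(X(\cV),X(\cV'))$ there corresponds a morphism $\rho(S):\cV\to\cV'$, and $\rho$ is linear, is continuous, and preserves products and identities.
\end{lemma}

\begin{proof}
Split $\mathbb N$ into consecutive intervals $I_1,I_2,\dots$ such that
\[
|I_r|\ge(r+1)!\,(1+|I_1|+\dots+|I_{r-1}|).
\]
For $j\in I_r$ and $1\le i\le t$, put $w^i_j=1/r!$ if $r\equiv i\pmod t$, and $w^i_j=1/(r+1)!$ otherwise. Each sequence $w^i$ is nonincreasing, and its partial sums $\sigma_i(N)$ tend to infinity. For $N=\max I_r$ with $r\equiv i$, we have $\sigma_i(N)\ge\frac{r+1}2\sigma_l(N)$ for all $l\ne i$. Therefore
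\begin{equation}\label{weights}
\limsup_{N\to\infty}\ \sigma_i(N)\big/\max_{l\ne i}\sigma_l(N)=\infty\qquad(1\le i\le t).
\end{equation}
For a sequence $f:\mathbb N\to V$, define
\[
|f|_i^2=\sup\sum_jw^i_j\operatorname{dist}(f(b_j)-f(a_j),V_i)^2.
\]
The supremum is over all finite families of nonoverlapping intervals $[a_j,b_j]$, listed in any order. Let $\|f\|$ be the largest of $\sup_k\|f(k)\|$ and $|f|_1,\dots,|f|_t$. Let $X=X(\cV)$ be the Banach space of sequences of finite norm which tend to zero. Morphisms act coordinatewise, so $X$ is a linear functor. Let $\pi_Nf$ be the truncation of $f$ to $[1,N]$. At most one interval of a family contains $[N,N+1]$, so $\|\pi_Nf\|\le2\|f\|$.

\claim{1}{Every $f$ of finite norm converges. If its limit is zero, then $\|f-\pi_Nf\|\to0$.}

It suffices to show that the supremum defining $|f|_i^2$, taken only over intervals in $[N,\infty)$, tends to zero as $N\to\infty$. If it does not, there are successive finite families of intervals, each of which gives a sum greater than a fixed $\varepsilon>0$. List all the corresponding squared distances as one sequence $(c_j)$. Since $|f|_i<\infty$ and $\sigma_i(N)\to\infty$, this sequence tends to zero, and its decreasing rearrangement satisfies $\sum_jw_j^ic_j^*<\infty$. By dominated convergence, the corresponding sums for the tails of $(c_j)$ tend to zero. This is a contradiction.

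\claim{2}{The bidual $X^{**}$ is the space of all sequences of finite norm. On bounded sets, weak$^*$ convergence is coordinatewise weak convergence.}

By Claim 1, the coordinates form a Schauder decomposition of $X$. Let $f_1,\dots,f_N$ have successive finite supports. At most two of them contribute to a given increment of their sum, so $\|\sum f_l\|^2\le2\sum\|f_l\|^2$. Hence bounded block sequences are weakly null, and the decomposition is shrinking. Its summands are reflexive. The claim is now the usual description of the bidual as the space of sequences with bounded truncations (compare \cite[Proposition 1.b.2]{LTz}).

\medskip
Consequently $f\mapsto\lim_kf(k)$ identifies $X^{**}/X$ with $V$. Let $\rho(S):V\to V'$ be the operator induced by $S^{**}$. Only the following remains to be checked.

\claim{3}{We have $\rho(S)V_i\subset V_i'$ for every $i$.}

Suppose that $v\in V_i$ and $\rho(S)v\notin V_i'$. Take a norm-one functional $\lambda$ on $V'$ which vanishes on $V_i'$ and satisfies $\lambda(\rho(S)v)=\delta>0$. Let $s_j$ equal $v$ on $[1,j]$ and $0$ elsewhere, and put $\gamma_j(k)=\lambda((Ss_j)(k))$. Then $\lim_k\gamma_j(k)=0$ for each $j$. By Claim 2, $s_j$ tends weak$^*$ to the constant sequence $v$, and so $\lim_k\lim_j\gamma_j(k)=\delta$.

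Given $N$, we can therefore choose successively $k_1<j_1<k_2<\dots<j_N<k_{N+1}$ such that
\[
|\gamma_{j_l}(k_r)-\delta|<\frac\delta{4N}\quad(r\le l),\qquad|\gamma_{j_l}(k_r)|<\frac\delta{4N}\quad(r>l).
\]
Put $z=\sum_{l=1}^N(-1)^ls_{j_l}$. The increment of $\lambda\circ Sz$ on each interval $[k_r,k_{r+1}]$ has modulus at least $\delta/2$. Hence $\|Sz\|^2\ge\delta^2\sigma_i(N)/4$.

On the other hand, $z$ takes only the values $0$ and $(-1)^Nv$, it has $N$ jumps, and $|z|_i=0$. So $\|z\|^2\le\|v\|^2\max_{l\ne i}\sigma_l(N)$ for large $N$. By (\ref{weights}), this contradicts the boundedness of $S$.
\end{proof}

In the next lemma $\mathbb F$ is $\C$ or the quaternions $\HH$, and we consider smooth bundles of right $\mathbb F$-modules over a fixed sphere $S^d$.

\begin{lemma}\label{bundle}
There is a real-linear functor $\xi\mapsto X_\xi$ from such bundles and their smooth $\mathbb F$-linear maps to separable Banach spaces, with the following property. Each $S\in L(X_\xi,X_\eta)$ determines a continuous $\mathbb F$-linear bundle map $\rho(S):\xi\to\eta$. For every $\kappa\in S^d$, the map $S\mapsto\rho(S)_\kappa$ is linear, is continuous, and preserves products and identities.
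\end{lemma}

\begin{proof}
Let $H=H(\xi)$ be the Sobolev space of sections of $\xi$ of order $d$. Since $d>d/2$, these sections are continuous. Let $M_l$ run through the multiplications by the $d+1$ coordinate functions, by $i$, and also by $j$ if $\mathbb F=\HH$. Form the system consisting of $H\oplus H$ and the following subspaces: zero, the two summands, the diagonal, and the graphs of the $M_l$. Let $X_\xi$ be the space given by Lemma~\ref{james}. Smooth bundle maps induce morphisms of these systems, so we obtain a linear functor.

Every morphism of these systems has the form $A\oplus A$, where $A:H(\xi)\to H(\eta)$ intertwines the $M_l$. A section in $H(\xi)$ which vanishes at $\kappa$ is a limit of smooth sections vanishing at $\kappa$. Each of those has the form $\sum_{l=1}^{d+1}(M_l-\kappa_l)u_l$ with smooth $u_l$, so its image under $A$ also vanishes at $\kappa$. Thus $(Au)(\kappa)=A_\kappa u(\kappa)$ for some $\mathbb F$-linear map $A_\kappa$. Applying $A$ to a smooth local frame, we see that $A_\kappa$ is continuous in $\kappa$ and bounded in terms of $\|A\|$.
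\end{proof}

Since the functor is additive, $X_{\xi\oplus\eta}\cong X_\xi\oplus X_\eta$. If $\mathbb F=\C$, multiplication by $i$ makes $X_\xi$ a complex Banach space under an equivalent norm, and bundle maps induce complex-linear operators.

\begin{theorem}\label{sharp}
{\rm(a)} For every $k\ge1$ there exist separable complex Banach spaces $E,F$ such that $E^j$ and $F^j$ are not isomorphic, even as real spaces, for $1\le j\le k$, while for every $\Omega$ there is a complex-linear biseparating map from $A^\infty(\Omega,E)$ onto $A^\infty(\Omega,F)$.

{\rm(b)} There exist separable real Banach spaces $E,F$ such that $E^k\cong F^k$ for every $k\ge2$, while there is no biseparating map from $A^\infty(\Omega,E)$ onto $A^\infty(\Omega',F)$ for any $\Omega,\Omega'$.
\end{theorem}

\begin{proof}
(a) Take a prime $\ell>2k$. By Serre's theorem \cite{Se}, for $i\ge1$ the groups $\pi_r(S^{2i+1})$ with $r>2i+1$ are finite, and $\ell$-torsion occurs in them for the first time at $r=2i+2\ell-2$. So there is an element $\alpha$ of order $\ell$ in $\pi_{2\ell}(U(2))\cong\pi_{2\ell}(S^3)$. Let $\xi$ be the complex bundle of rank two over $S^{2\ell+1}$ with clutching class $\alpha$, and let $\eta$ be the trivial bundle of rank two. Put $E=X_\xi$ and $F=X_\eta$.

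\claim{1}{We have $E^j\not\cong F^j$ for $1\le j\le k$.}

For $2\le i<\ell$, the kernel of $\pi_{2\ell}(U(i))\to\pi_{2\ell}(U(i+1))$ is a quotient of $\pi_{2\ell+1}(S^{2i+1})$. This group is finite and has no $\ell$-torsion. Hence the image $\alpha'$ of $\alpha$ in $\pi_{2\ell}(U(2j))$ still has order $\ell$. The sum of $j$ copies of $\xi$ has clutching class $j\alpha'\ne0$, so it is not trivial. By Lemma~\ref{bundle}, an isomorphism $E^j\cong F^j$ would trivialize it.

\claim{2}{There is an invertible ordinary differential operator from $E$ to $F$ with complex-linear polynomial coefficients.}

Since $\pi_{2\ell}(U(N))=0$ for large $N$, the bundle $\xi$ is stably trivial. Put $A=C^\infty(S^{2\ell+1},\C)$, and let $M$ be the $A$-module of smooth sections of $\xi$. Then $M\oplus A^N\cong A^{N+2}$ for some $N$. By Proposition~\ref{free}, $M\otimes W$ and $A^2\otimes W$ are isomorphic right modules over $A\otimes W$. As $M$ is finitely generated and projective, the isomorphism and its inverse are elements of
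\[
\operatorname{Hom}_A(M,A^2)\otimes_\R W\quad\text{and}\quad\operatorname{Hom}_A(A^2,M)\otimes_\R W.
\]
Their first tensor factors are smooth bundle maps. Applying the functor of Lemma~\ref{bundle} to these factors gives two mutually inverse differential operators.

\medskip
Let these operators act in the variable $x_1$. They preserve the classes $A^\infty$ in both situations, and they preserve disjointness, as we saw in Theorem~\ref{form}. This proves (a).

\smallskip
(b) Let $\xi$ be the quaternionic line bundle over $S^7\subset\HH^2$ whose fiber at $\kappa$ is $\kappa^\perp$, and let $\eta$ be the trivial line bundle. We use the classical equalities $\pi_6(S^3)=\mathbb Z/12$ and $\pi_6(Sp(k))=0$ for $k\ge2$ (see \cite{MT}). The unit sphere bundle of $\xi$ is $Sp(2)$, which is not homeomorphic to $S^7\times S^3$. So $\xi$ is not trivial. On the other hand, every quaternionic bundle of rank $k\ge2$ over $S^7$ is trivial. Thus $E=X_\xi$ and $F=X_\eta$ satisfy $E^k\cong F^k$ for $k\ge2$.

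Suppose that a biseparating map exists, and let $P=\sum A_\alpha\partial^\alpha$ and $Q=P^{-1}$ be given by Theorem~\ref{form}. Fix $\kappa\in S^7$, identify $\xi_\kappa$ with $\HH$, and apply $\rho(\cdot)_\kappa$ to the coefficients. We obtain mutually inverse differential operators $P_\kappa,Q_\kappa$ on $\Omega$ with coefficients in $\HH$.

Both have order zero. Otherwise, on some nonempty open set they would have orders $r$ and $r'$ with $r+r'\ge1$, and nowhere vanishing principal symbols. Polynomials over $\HH$ in commuting variables have no zero divisors, so $Q_\kappa P_\kappa$ would have order $r+r'$ there.

It follows that, for fixed $x_0\in\Omega$, the map $\rho(A_0(x_0))_\kappa$ is invertible for every $\kappa$. So $\rho(A_0(x_0))$ is an isomorphism of $\xi$ onto $\eta$, a contradiction.
\end{proof}

\noindent{\bf Final Remark.} Write $E\sim_pF$ if there is a biseparating map from $C^\infty(\R^p,E)$ onto $C^\infty(\R^p,F)$. Invertible differential operators restrict to open subsets, and a ball is diffeomorphic to $\R^p$. So Theorem~\ref{form} shows that, in Situation 1 with $n=m=\infty$, a biseparating map exists if and only if $\Omega$ and $\Omega'$ are diffeomorphic and $E\sim_pF$. We have proved that
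\[
E\cong F\ \Longrightarrow\ E\sim_pF\ \Longrightarrow\ E^k\cong F^k\text{ for all large }k,
\]
and that neither implication can be reversed for real spaces, for any $p$. We do not have a description of $\sim_p$ which avoids differential operators, and we leave two questions open.

\medskip
\noindent{\bf Problem 1.} Does the relation $\sim_p$ depend on $p$?

\noindent{\bf Problem 2.} Does Theorem~\ref{sharp}(b) have an analogue for complex spaces and complex-linear maps?

\begin{thebibliography}{RRS}
\bibitem[A1]{A1} J. Araujo, {\em Realcompactness and spaces of vector-valued functions}. Fund. Math. {\bf 172} (2002), 27--40.
\bibitem[A2]{A2} J. Araujo, {\em Linear biseparating maps between spaces of vector-valued differentiable functions and automatic continuity}. Adv. Math. {\bf 187} (2004), 488--520. Preprint version: {\em Automatic continuity and weighted composition operators between spaces of vector-valued differentiable functions}, arXiv:math/0012205.
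\bibitem[Be]{Be} S. F. Bellenot, {\em The $J$-sum of Banach spaces}. J. Funct. Anal. {\bf 48} (1982), 95--106.
\bibitem[Br]{Br} S. Brenner, {\em Endomorphism algebras of vector spaces with distinguished sets of subspaces}. J. Algebra {\bf 6} (1967), 100--114.
\bibitem[Co]{Co} G. Corti\~nas, {\em Algebraic v. topological $K$-theory: a friendly match}. Lecture Notes in Math. 2008, Springer, 2011; arXiv:0903.3983.
\bibitem[Cu]{Cu} J. Cuntz, {\em Bivariant $K$-theory and the Weyl algebra}. $K$-Theory {\bf 35} (2005), 93--137.
\bibitem[FL]{FL} X. Feng and D. H. Leung, {\em Nonlinear biseparating maps}. arXiv:2009.11570.
\bibitem[GST]{GST} M. Gonz\'alez, E. Saksman and H.-O. Tylli, {\em Representing non-weakly compact operators}. Studia Math. {\bf 113} (1995), 265--282.
\bibitem[G]{G} W. T. Gowers, {\em A solution to the Schroeder--Bernstein problem for Banach spaces}. Bull. London Math. Soc. {\bf 28} (1996), 297--304.
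\bibitem[Ja]{Ja} R. C. James, {\em Bases and reflexivity of Banach spaces}. Ann. of Math. {\bf 52} (1950), 518--527.
\bibitem[Jo]{Jo} H. Joris, {\em Une $C^\infty$-application non-immersive qui poss\`ede la propri\'et\'e universelle des immersions}. Arch. Math. {\bf 39} (1982), 269--277.
\bibitem[KN]{KN} R. Kantrowitz and M. M. Neumann, {\em Disjointness preserving and local operators on algebras of differentiable functions}. Glasg. Math. J. {\bf 43} (2001), 295--309.
\bibitem[LT1]{LT1} D. H. Leung and W.-K. Tang, {\em Banach--Stone theorems for maps preserving common zeros}. Positivity {\bf 14} (2010), 17--42; arXiv:0906.0219.
\bibitem[LT2]{LT2} D. H. Leung and W.-K. Tang, {\em Disjointness preservers and Banach--Stone theorems}. Survey article, available from the second author's web page.
\bibitem[LW]{LW} D. H. Leung and Y.-S. Wang, {\em Compact and weakly compact disjointness preserving operators on spaces of differentiable functions}. Trans. Amer. Math. Soc. {\bf 365} (2013), 1251--1276.
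\bibitem[LTz]{LTz} J. Lindenstrauss and L. Tzafriri, {\em Classical Banach spaces I}. Springer, 1977.
\bibitem[MT]{MT} M. Mimura and H. Toda, {\em Topology of Lie groups, I and II}. Amer. Math. Soc., 1991.
\bibitem[Mo]{Mo} P. Motakis, {\em Separable spaces of continuous functions as Calkin algebras}. J. Amer. Math. Soc. {\bf 37} (2024), 1--37.
\bibitem[My]{My} S. B. Myers, {\em Algebras of differentiable functions}. Proc. Amer. Math. Soc. {\bf 5} (1954), 917--922.
\bibitem[Pe]{Pe} J. Peetre, {\em Une caract\'erisation abstraite des op\'erateurs diff\'erentiels}. Math. Scand. {\bf 7} (1959), 211--218; correction, {\bf 8} (1960), 116--120.
\bibitem[RRS]{RRS} L. Reid, L. G. Roberts and B. Singh, {\em On weak subintegrality}. J. Pure Appl. Algebra {\bf 114} (1996), 93--109.
\bibitem[Se]{Se} J.-P. Serre, {\em Homologie singuli\`ere des espaces fibr\'es}. Ann. of Math. {\bf 54} (1951), 425--505.
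\bibitem[St]{St} J. T. Stafford, {\em Module structure of Weyl algebras}. J. London Math. Soc. {\bf 18} (1978), 429--442.
\bibitem[Sw]{Sw} R. G. Swan, {\em On seminormality}. J. Algebra {\bf 67} (1980), 210--229.
\bibitem[We]{We} C. A. Weibel, {\em Homotopy algebraic $K$-theory}. Contemp. Math. {\bf 83} (1989), 461--488.
\end{thebibliography}
\end{document}
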